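\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
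\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}

\title[Minimal reduction type in classical cases: a short proof]{A short proof of the uniqueness of minimal reduction type in classical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yun's minimal reduction conjecture for classical groups, a theorem of Wang, Wen and Wen. The proof rests on an index computation for lattices and a limit in a Lagrangian Grassmannian. It gives the partition of the minimal reduction by a closed formula in the characteristic polynomial. When this partition is very even, we read off the orbit from the leading term of the Pfaffian.
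\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\g$ is the Lie algebra of a complex connected reductive group $G$. We write $\underline{\cN}$ for the set of nilpotent orbits in $\g$, ordered by inclusion of closures, and $\underline{\mathsf W}$ for the set of conjugacy classes in the Weyl group.

\subsection{Reduction types and Yun's conjecture}

Put $L\g=\g(\!(t)\!)$ and $L^+\g=\g[\![t]\!]$, and let $LG\supset L^+G$ be the corresponding groups. The elements of $L\g$ that are regular semisimple and topologically nilpotent form a subset $L^\heartsuit\g$. Each $\gamma\in L^\heartsuit\g$ has an affine Springer fiber
\[
\Gr_\gamma=\{gL^+G\in LG/L^+G \mid g^{-1}\gamma g\in L^+\g\},
\]
and each point of $\Gr_\gamma$ determines a nilpotent orbit, that of $g^{-1}\gamma g \bmod t$.

\begin{definition}[\cite{Yun21}]
The orbits arising in this way form the set $\RT(\gamma)\subset\underline{\cN}$ of \emph{reduction types} of $\gamma$. Its subset of minimal elements is denoted by $\RT_{\min}(\gamma)$.
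\end{definition}

Yun used minimal reduction types to construct a left inverse to the Kazhdan--Lusztig map $\underline{\cN}\to\underline{\mathsf W}$ of \cite{KL88}, and he made the following conjecture.

\begin{conjecture}[{\cite[Conjecture~1.15]{Yun21}}]
The set $\RT_{\min}(\gamma)$ has exactly one element for every $\gamma\in L^\heartsuit\g$.
\end{conjecture}

Types A, C and $G_2$, and shallow elements in all classical types, are settled in \cite{Yun21}. Homogeneous elements in classical types are treated by Jakob and Yun \cite{JY23}. The general case in types B and D is due to Wang, Wen and Wen \cite{WWW26}.

\subsection{Main results}

Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.3]{WWW26}}]\label{thm:main}
If $G$ is classical and $\gamma\in L^\heartsuit\g$, then $\RT_{\min}(\gamma)$ has exactly one element. This orbit is explicitly determined by the image of $\gamma$ in the Chevalley base, that is, by its characteristic polynomial together with, in type D, its Pfaffian.
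\end{theorem}

We take $G$ to be $\GL_N$, $\SL_N$, $\Sp_N$ or $\SO_N$. This covers the isogenous groups too, because $\RT(\gamma)$ is unchanged by isogeny \cite[Lemma~3.5(1)]{Yun21}. In every type, including type B, we put
\[
\chi=\det(x-\gamma)\in\CC[\![t]\!][x].
\]

\begin{definition}\label{def:nu}
For an integer $k\ge1$, give the monomial $x^it^j$ the weight $i+kj$. Let $\nu_k$ be the least weight of a monomial occurring in $\chi$, and let $\ini_k\chi\in\CC[t,x]$ be the sum of the terms of that weight. In types A and C put $\eps_k=0$. In types B and D put
\[
\eps_k=\begin{cases}
0&\text{if $k$ is odd and $N-\nu_k$ is even,}\\
0&\text{if $k$ is even and $\ini_k\chi$ is a power of $x$ times a square in $\CC[t,x]$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{definition}

We prove Theorem~\ref{thm:main} in the following precise form.

\begin{theorem}\label{thm:formula}
The set $\RT(\gamma)$ has a least element. Its partition $\bd=[d_1,d_2,\dots]$ is given by
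\begin{equation}\label{eq:formula}
\sum_i\min(d_i,k)=\nu_k-\eps_k\qquad\text{for all }k\ge1.
\end{equation}
Suppose that $G=\SO_N$ and $\bd$ is very even. For $a\in\CC^\times$, let $m_{k,a}$ be the multiplicity of $x^k-at$ in $\ini_k\chi$. Then all $m_{k,a}$ are even, and the least element is the orbit $\bO^\eta_{\bd}$ of \S\ref{subsec:orbits}, where the sign $\eta$ is given by
\begin{equation}\label{eq:pf}
\Pf(\gamma)=\eta\prod_{k\ge1}\prod_{a\in\CC^\times}(-at)^{m_{k,a}/2}+\text{terms of higher order in }t.
\end{equation}
\end{theorem}

\begin{example}
Let $G=\SO_8$ and $\chi=\prod_{i=1}^4(x^2-a_it)$ with distinct units $a_i\in\CC[\![t]\!]$. Then $\nu_1=4$, $\nu_k=8$ for $k\ge2$, and $\eps_k=0$ for $k\ne2$. If the four numbers $a_i(0)$ are equal in pairs, then $\eps_2=0$ and $\bd=[2,2,2,2]$. Otherwise $\eps_2=1$ and $\bd=[3,2,2,1]$.
\end{example}

Here is the idea. For a generic constant $c$, the operators $u_k=t(\gamma^k-ct)^{-1}$ are integral over $\CC[\![t]\!]$, whatever the valuations of the eigenvalues of $\gamma$. If $e$ is the reduction of $\gamma$ on any $\gamma$-stable lattice $\Lambda$, an index computation gives
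\[
\dim\Ker e^k=\nu_k-\dim(\Lambda+u_k\Lambda)/\Lambda .
\]
So we must minimize the last term for all $k$ at once. In types A and C it can be made zero. In types B and D, parity forces it to be at least $\eps_k$. To attain this bound we have to choose a Lagrangian in a finite-dimensional quadratic space on which the $u_k$ act. There all the $u_k$ are limits of M\"obius transforms of one sequence of diagonal matrices. This reduces the problem to the case of a single matrix, which Lagrange interpolation solves.

The proof in \cite{WWW26} finds the candidate partition by a combinatorial analysis of admissible partitions, based on \cite[Proposition~6.4]{Spa88}. It realizes the candidate by conjugating companion matrices for each slope of the Newton polygon and gluing the results case by case. The argument above replaces both steps. Beyond standard facts on valuation rings and bilinear forms, it uses only the classification and closure order of nilpotent orbits.

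Several ingredients come from earlier work. The lattices that we construct are those used by Yun to describe skeleta \cite[\S\S8--9]{Yun21}. For homogeneous elements, Jakob and Yun \cite[\S5]{JY23} already compute the reduction from the failure of $\gamma^k/t$ to preserve a Lagrangian, and Lemma~\ref{lem:lagrange} is theirs. The square condition goes back to Spaltenstein \cite{Spa88}. Its relation to the Pfaffian and to very even orbits appears in \cite{BK18,BDDP23,WWW25,WWW26}. What we add is the use of $u_k$ on arbitrary lattices, the limit that treats all $k$ together, and the resulting closed formula.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes conventions and proves a few lemmas of linear algebra. Section~\ref{sec:AC} proves the index formula and deduces types A and C. Section~\ref{sec:BD} treats types B and D.

\vspace{0.3cm}
\paragraph{\textbf{Notations}}
\begin{itemize}
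\item $\sO=\CC[\![t]\!]$, $\sK=\CC(\!(t)\!)$ and $V=\sK^N$. The valuation $\ord$ on $\overline{\sK}$ has $\ord t=1$.
\item The \emph{residue} of $z\in\overline{\sK}$ is its image in $\CC$ if $\ord z\ge0$, and is $\infty$ otherwise. It lies in $\PP^1=\CC\cup\{\infty\}$.
\item $\lambda\in\overline{\sK}$ denotes an eigenvalue of $\gamma$, so that $0<\ord\lambda\le\infty$. Eigenvalues are counted with multiplicity.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

\subsection{Reductions and Lattices}\label{subsec:lattices}

For $G=\Sp_N$ or $\SO_N$, let $(\,,\,)$ be the defining form on $V$ and $b\mapsto b^*$ the adjoint, so that $\gamma^*=-\gamma$. The dual of an $\sO$-lattice $\Lambda\subset V$ is $\Lambda^\vee=\{v\mid(v,\Lambda)\subset\sO\}$.

The map $g\mapsto g\sO^N$ identifies $LG/L^+G$ with the set of all lattices for $\GL_N$, with those satisfying $\bigwedge^N\Lambda=\sO$ for $\SL_N$, and with the self-dual ones for $\Sp_N$ and $\SO_N$. The points of $\Gr_\gamma$ are the $\gamma$-stable lattices in this set. The reduction at $\Lambda$ has the same Jordan type as the operator $e_\Lambda$ that $\gamma$ induces on $\Lambda/t\Lambda$.

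Since $\gamma$ is semisimple, $\sK[\gamma]$ is a product of finite extensions of $\sK$. Let $R$ be the integral closure of $\sO$ in $\sK[\gamma]$, and let $J$ be its Jacobson radical. Then $R$ is finite over $\sO$, both $t$ and $\gamma$ lie in $J$, and $R/J$ is a product of copies of $\CC$. The characters of $R/J$ are the maps sending $P(\gamma)$, for $P\in\sK[x]$, to the residue of $P(\lambda)$, where $\lambda$ is an eigenvalue. In types B, C and D, both $R$ and $J$ are stable under $*$.

\subsection{Nilpotent Orbits}\label{subsec:orbits}

A nilpotent operator $e$ with partition $\bd$ satisfies
\[
\dim\Ker e^k=\kappa_k(\bd):=\sum_i\min(d_i,k).
\]
The part $k$ occurs $2\kappa_k-\kappa_{k-1}-\kappa_{k+1}$ times in $\bd$, so these numbers determine $\bd$. We use two facts from \cite[\S5.1, Lemma~6.2.2 and Theorem~6.2.5]{CM93}.
\begin{enumerate}
\item[(N1)] A nilpotent orbit is determined by its partition, unless $G=\SO_N$ and the partition is \emph{very even}: all parts are even and have even multiplicity. Such a partition belongs to two orbits, which are exchanged by $\mathrm{O}_N\setminus\SO_N$.
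\item[(N2)] If two orbits $\bO,\bO'$ have different partitions $\bd,\bd'$, and $\kappa_k(\bd)\ge\kappa_k(\bd')$ for all $k$, then $\bO\subset\overline{\bO'}$.
\end{enumerate}

To label the very even orbits, let $G=\SO_N$ with $N$ even. The variety of Lagrangians $F\subset\CC^N$ has two components, which we label by $\sgn F=\pm1$. Two Lagrangians have the same sign exactly when their intersection has even codimension in each. A Lagrangian in $V$ has the same sign as its reduction modulo $t$. We normalize the Pfaffian so that, over $\CC$ or $\sK$,
\begin{equation}\label{eq:pfnorm}
\Pf(X)=\sgn F\cdot\det(X|_F)\qquad\text{whenever $X\in\mathfrak{so}_N$ preserves the Lagrangian $F$.}
\end{equation}
If $e$ has a very even partition $\bd$, then $F_e=\sum_j\Ker e^j\cap\im e^j$ is isotropic and contains half of each Jordan block, so it is a Lagrangian. We label the two orbits by
\[
e\in\bO^\eta_{\bd}\quad\Longleftrightarrow\quad\eta=(-1)^{N/4}\sgn F_e .
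\]

\subsection{Newton Polygons}\label{subsec:newton}

The \emph{slope} of an eigenvalue is $\sigma(\lambda)=1/\ord\lambda$, with $\sigma(0)=0$. For $k\ge1$, let $\rho_k(\lambda)\in\PP^1$ be the residue of $\lambda^k/t$. It is $0$, lies in $\CC^\times$, or is $\infty$, according as $\sigma(\lambda)<k$, $\sigma(\lambda)=k$, or $\sigma(\lambda)>k$. Since $\rho_k$ is Galois invariant, there is a $\gamma$-stable decomposition
\[
V=\bigoplus_{a\in\PP^1}V_{k,a}
\]
in which $V_{k,a}$ carries the eigenvalues with $\rho_k(\lambda)=a$. Let $p_{k,a}\in R$ be the projection onto $V_{k,a}$. For $a\in\PP^1\setminus\{0\}$, the operator $\gamma$ is invertible on $V_{k,a}$, and we put
\[
m_{k,a}=\ord\det(\gamma|_{V_{k,a}}).
\]
The next lemma shows that this agrees with the notation of Theorem~\ref{thm:formula}.

\begin{lemma}\label{lem:initial}
We have
\begin{equation}\label{eq:nu}
\nu_k=\sum_\lambda\min(1,k\ord\lambda)=N-\dim V_{k,\infty}+k\,m_{k,\infty},
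\end{equation}
and, up to a nonzero constant,
\[
\ini_k\chi=x^{\dim V_{k,0}}\;t^{m_{k,\infty}}\prod_{a\in\CC^\times}(x^k-at)^{m_{k,a}}.
\]
Thus in types B and D, for even $k$, we have $\eps_k=0$ if and only if $m_{k,a}$ is even for all $a\in\PP^1\setminus\{0\}$.
\end{lemma}

\begin{proof}
Extend the weights to fractional powers of $t$, and write $\chi=\prod(x-\lambda)$. In a product, least weights add and initial forms multiply. The factor $x-\lambda$ has least weight $\min(1,k\ord\lambda)$. Its initial form is $x$ if $\rho_k(\lambda)=0$, a constant times $t^{\ord\lambda}$ if $\rho_k(\lambda)=\infty$, and $x-\alpha t^{1/k}$ with $\alpha^k=a$ if $\rho_k(\lambda)=a\in\CC^\times$. For fixed $a\in\CC^\times$, the product of these last forms is the initial form of $\det(x-\gamma|_{V_{k,a}})$. It therefore lies in $\CC[t,x]$ and is a power of the irreducible polynomial $x^k-at$. Setting $x=0$ gives the exponent.
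\end{proof}

As $k$ and $\lambda$ vary, $\rho_k(\lambda)$ takes finitely many values. Fix $c\in\CC$ different from all of them, and define
\[
u_k=t(\gamma^k-ct)^{-1}\in\sK[\gamma].
\]
On $V_{k,a}$, the eigenvalues of $u_k$ have residue $\mu_a:=1/(a-c)\in\CC$, where $\mu_\infty=0$. Hence
\begin{equation}\label{eq:modJ}
u_k\in R\qquad\text{and}\qquad u_k-\sum_a\mu_a\,p_{k,a}\in J.
\end{equation}

\begin{lemma}\label{lem:projector}
Each $p_{k,a}$ lies in $\sO[u_k]$. In particular, in types B and D it is self-adjoint when $k$ is even.
\end{lemma}

\begin{proof}
The characteristic polynomial of $u_k$ on $V_{k,a}$ is monic in $\sO[X]$ and reduces to a power of $X-\mu_a$. The $\mu_a$ are distinct, so these polynomials are pairwise comaximal in $\sO[X]$. Apply the Chinese remainder theorem. For even $k$ we have $u_k^*=u_k$.
\end{proof}

\subsection{Defects and Pairings}\label{subsec:defect}

\begin{definition}
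Let $M$ be a lattice in $V$, or a subspace of a finite-dimensional complex vector space. The \emph{defect} of an endomorphism $b$ of the ambient space is
\[
\delta_M(b)=\dim_\CC(M+bM)/M.
\]
It vanishes exactly when $b$ preserves $M$.
\end{definition}

\begin{lemma}\label{lem:parity}
Let $G=\SO_N$, let $\Lambda$ be a self-dual lattice, and let $k$ be even. Then $\delta_\Lambda(p_{k,a})\equiv m_{k,a}\pmod 2$ for all $a\in\PP^1\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $p=p_{k,a}$ and $\Lambda'=\Lambda\cap V_{k,a}$. Since $p$ is self-adjoint and $\Lambda$ is self-dual, $\Lambda'$ and $p\Lambda$ are dual lattices in $V_{k,a}$. If $A$ is the Gram matrix of a basis of $\Lambda'$, then
\[
\delta_\Lambda(p)=\dim p\Lambda/\Lambda'=\ord\det A.
\]
In the same basis, $A\cdot\gamma|_{V_{k,a}}$ is an invertible skew-symmetric matrix. Its determinant is a square, so $\ord\det A+m_{k,a}$ is even.
\end{proof}

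\begin{lemma}\label{lem:mobius}
Let $W$ be a subspace of a finite-dimensional complex vector space $Q$.
\begin{enumerate}
\item The defect $\delta_W(b)$ is unchanged if $b$ is replaced by $\alpha b+\beta$ with $\alpha\in\CC^\times$ and $\beta\in\CC$, or by $b^{-1}$ when $b$ is invertible.
\item The condition $\delta_W(b)\le1$ is closed in the pair $(W,b)$, where $W$ varies in a Grassmannian.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $W+(\alpha b+\beta)W=W+bW$, and that $W+b^{-1}W=b^{-1}(W+bW)$. For (2), note that $\delta_W(b)$ is the rank of the map $W\to Q/W$ induced by $b$.
\end{proof}

The last lemma is part of \cite[Lemma~5.8]{JY23}. The explicit vector in our proof is familiar from self-dual Reed--Solomon codes; see \cite{JX16}.

\begin{lemma}\label{lem:lagrange}
Give $\CC^{2h}$ its standard symmetric form, and let $Z=\diag(z_1,\dots,z_{2h})$ have distinct entries. Then there is a Lagrangian $W$ with $\delta_W(Z)\le1$.
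\end{lemma}

\begin{proof}
Choose $v=(v_i)$ with $v_i^2=\prod_{j\ne i}(z_i-z_j)^{-1}$. For $0\le r\le 2h-2$, the number $(v,Z^rv)=\sum_iv_i^2z_i^r$ is the coefficient of $X^{2h-1}$ in the Lagrange interpolation formula for $X^r$, so it is zero. Hence $W=\langle v,Zv,\dots,Z^{h-1}v\rangle$ is isotropic. It has dimension $h$ by the Vandermonde determinant, and $W+ZW=W+\CC Z^hv$.
\end{proof}

\section{Construction of Minimal Reduction: Types A and C}\label{sec:AC}

\subsection{The Index Formula}

The following identity is used in every type.

\begin{proposition}\label{prop:index}
For every $\gamma$-stable lattice $\Lambda$ and every $k\ge1$,
\[
\dim\Ker e_\Lambda^k=\nu_k-\delta_\Lambda(u_k).
\]
\end{proposition}

\begin{proof}
Put $b=\gamma^k-ct$, so that $bu_k=t$. Then
\[
b\Lambda\ \subset\ b(\Lambda+u_k\Lambda)=\gamma^k\Lambda+t\Lambda\ \subset\ \Lambda .
\]
The first inclusion has codimension $\delta_\Lambda(u_k)$. The second has quotient $\operatorname{Coker}e_\Lambda^k$, of dimension $\dim\Ker e_\Lambda^k$. By the choice of $c$ and \eqref{eq:nu}, the total codimension is
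\[
\ord\det b=\sum_\lambda\ord(\lambda^k-ct)=\sum_\lambda\min(1,k\ord\lambda)=\nu_k.\qedhere
\]
\end{proof}

\subsection{Construction via Maximal Lattices}\label{subsec:maximal}

Let $G=\Sp_N$ or $\SO_N$. There are $R$-stable lattices contained in their duals, for example $t^jR\,\sO^N$ with $j$ large. Choose one, $\Lambda_0$, for which
\[
Q=\Lambda_0^\vee/\Lambda_0
\]
has the least possible dimension. Then $Q$ is an $R$-module with a non-degenerate $\sK/\sO$-valued form. We describe it by the classical argument for maximal lattices.

\begin{lemma}\label{lem:Q}
We have $JQ=0$, so the form on $Q$ takes values in $t^{-1}\sO/\sO\cong\CC$. If $G=\Sp_N$, then $Q=0$. If $G=\SO_N$, then $Q$ has even dimension and has an orthonormal basis of common eigenvectors of $R$.
\end{lemma}

\begin{proof}
By minimality, $Q$ has no nonzero isotropic $R$-submodule, since the preimage of one could replace $\Lambda_0$. If $JQ\ne0$, take the largest $j\ge1$ with $J^jQ\ne0$. Then $(J^jQ,J^jQ)\subset(Q,J^{2j}Q)=0$, a contradiction. So $JQ=0$, and $Q$ is the direct sum of the common eigenspaces of $R/J$. Each common eigenvector $q$ spans a submodule, so $(q,q)\ne0$. For an alternating form this forces $Q=0$.

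In the symmetric case, $(bq,q)=(q,b^*q)$ shows that $b$ and $b^*$ have the same eigenvalue on $q$. So $R$ acts on $Q$ by self-adjoint operators, and its common eigenspaces are mutually orthogonal. This gives the basis. Finally, $\dim Q$ is the valuation of the Gram determinant of $\Lambda_0$, which is even because $\sO^N$ is self-dual.
\end{proof}

\begin{proposition}\label{prop:AC}
In types A and C there is $\Lambda\in\Gr_\gamma$ with $\delta_\Lambda(u_k)=0$ for all $k$.
\end{proposition}

\begin{proof}
Since $\gamma$ and the $u_k$ lie in $R$, any $R$-stable point of $LG/L^+G$ will do. For $\Sp_N$ take $\Lambda_0$, and for $\GL_N$ take $R\,\sO^N$. For $\SL_N$, the space $V$ is free of rank one over $\sK[\gamma]$. An element of $\sK[\gamma]$ that is a uniformizer in one factor and $1$ in the others has determinant of valuation one. Multiply $R\,\sO^N$ by a suitable power of it.
\end{proof}

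\begin{remark}
A factor of $\chi$ with a single slope, of degree $n$ and with constant term of valuation $m$, contributes $\min(n,km)$ to $\nu_k$. This is $\kappa_k$ of the partition of $n$ into $m$ nearly equal parts. In types A and C, formula \eqref{eq:formula} therefore gives the union of balanced partitions found in \cite{WWW26}.
\end{remark}

\section{Construction of Minimal Reduction: Types B and D}\label{sec:BD}

For $G=\SO_N$ we proceed in three steps.

\begin{itemize}
\item[\textbf{Step 1.}] Every $\Lambda\in\Gr_\gamma$ satisfies $\delta_\Lambda(u_k)\ge\eps_k$ for all $k$ (Proposition~\ref{prop:lower}).
\item[\textbf{Step 2.}] If a very even orbit $\bO_{\bd}^\eta\in\RT(\gamma)$ satisfies \eqref{eq:formula}, then it satisfies \eqref{eq:pf} (Proposition~\ref{prop:veryeven}).
\item[\textbf{Step 3.}] Some $\Lambda\in\Gr_\gamma$ satisfies $\delta_\Lambda(u_k)=\eps_k$ for all $k$ (Proposition~\ref{prop:exist}).
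\end{itemize}

These steps complete the proof of the main theorems, as follows.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
In every type, the inequalities $\delta_\Lambda(u_k)\ge\eps_k$ hold on $\Gr_\gamma$, and some lattice makes all of them equalities. This is Proposition~\ref{prop:AC} in types A and C, and Steps 1 and 3 in types B and D. By Proposition~\ref{prop:index}, some reduction has a partition $\bd$ satisfying \eqref{eq:formula}, and the partition $\bd'$ of any reduction has $\kappa_k(\bd')\le\kappa_k(\bd)$ for all $k$. By (N1) and Step 2, only one orbit in $\RT(\gamma)$ has partition $\bd$. By (N2), it is the least element of $\RT(\gamma)$.
\end{proof}

From now on $G=\SO_N$.

\subsection{Finding the Minimal Reduction}

\begin{proposition}\label{prop:lower}
Let $\Lambda\in\Gr_\gamma$. Then $\delta_\Lambda(u_k)\ge\eps_k$ for all $k$. For odd $k$, moreover, $\delta_\Lambda(u_k)\equiv\eps_k\pmod2$.
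\end{proposition}

\begin{proof}
For odd $k$, the operator $e_\Lambda^k$ is anti-self-adjoint for a non-degenerate symmetric form. Its rank $N-\nu_k+\delta_\Lambda(u_k)$ is therefore even, which gives both claims.

Let $k$ be even, and suppose that $\delta_\Lambda(u_k)=0$. By Lemma~\ref{lem:projector}, every $p_{k,a}$ preserves $\Lambda$. By Lemma~\ref{lem:parity}, every $m_{k,a}$ is even. So $\eps_k=0$ by Lemma~\ref{lem:initial}.
\end{proof}

\subsection{The Very Even Case}

\begin{lemma}\label{lem:slopes}
Suppose that a very even partition $\bd$ of $N$ satisfies \eqref{eq:formula}. Then all $\eps_k$ vanish, and every slope is a positive even integer.
\end{lemma}

\begin{proof}
The eigenvalues are symmetric under $\lambda\mapsto-\lambda$, so $\dim V_{k,\infty}$ is even. As $N$ and $\kappa_k(\bd)$ are also even, \eqref{eq:formula} and \eqref{eq:nu} give
\begin{equation}\label{eq:epsparity}
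\eps_k\equiv\nu_k\equiv k\,m_{k,\infty}\pmod 2.
\end{equation}
For even $k$ it follows that $\eps_k=0$, so all $m_{k,a}$ are even.

Let $k$ be odd. Let $S_-$ and $S_+$ consist of the eigenvalues with slope in $(k-1,k]$ and in $(k,k+1)$ respectively. For $k=1$ we also put the zero eigenvalues in $S_-$, and we use the conventions $\nu_0=0$ and $0\cdot\infty=0$. Since $k$ is not a part of $\bd$, we have $2\kappa_k=\kappa_{k-1}+\kappa_{k+1}$. Thus
\[
2\eps_k=2\nu_k-\nu_{k-1}-\nu_{k+1}
=\sum_{\lambda\in S_-}\bigl(1-(k-1)\ord\lambda\bigr)+\sum_{\lambda\in S_+}\bigl((k+1)\ord\lambda-1\bigr).
\]
Every summand is positive. Each of the two sums is an even integer, because $k\pm1$ and $\#S_\pm$ are even and the product of the elements of $S_\pm$ lies in $\sK$. Since $2\eps_k\le2$, one of $S_\pm$ is empty.

If $S_+$ is empty, then $m_{k,\infty}=\sum_{a\ne0}m_{k+1,a}$. If $S_-$ is empty, then $m_{k,\infty}$ equals $m_{k-1,\infty}$ for $k>1$, and equals $\ord\det\gamma=2\ord\Pf(\gamma)$ for $k=1$. In each case $m_{k,\infty}$ is even. So $\eps_k=0$ by \eqref{eq:epsparity}, and both $S_-$ and $S_+$ are empty.
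\end{proof}

\begin{proposition}\label{prop:veryeven}
Suppose that $\bO^\eta_{\bd}\in\RT(\gamma)$ is very even and that $\bd$ satisfies \eqref{eq:formula}. Then all $m_{k,a}$ with $a\in\CC^\times$ are even, and \eqref{eq:pf} holds.
\end{proposition}

\begin{proof}
Conjugation by $LG$ preserves $\chi$ and $\Pf$. So we may assume that $\gamma$ preserves $\Lambda=\sO^N$, with reduction $e\in\bO_{\bd}^\eta$. By Lemma~\ref{lem:slopes} and Proposition~\ref{prop:index}, every $u_k$ preserves $\Lambda$. Lemmas~\ref{lem:projector} and~\ref{lem:slopes} then give an orthogonal decomposition
\[
\Lambda=\bigoplus_{k\text{ even},\ a\in\CC^\times}\Lambda_{k,a},\qquad\Lambda_{k,a}=\Lambda\cap V_{k,a}.
\]
For $a\in\CC^\times$, the number $m_{k,a}$ is zero if $k$ is odd, and is even by Lemma~\ref{lem:initial} if $k$ is even.

We first replace $\gamma$ by a simpler operator. On $\Lambda_{k,a}$, the operator $u_k$ has unit determinant, so
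\[
y=\gamma^k/(at)=(c+u_k^{-1})/a
\]
preserves $\Lambda_{k,a}$. It is self-adjoint, and unipotent modulo $t$. Define $w=y^{-1/(2k)}$ on each summand by the binomial series. Then $w$ is a self-adjoint automorphism of $\Lambda$ that commutes with $\gamma$ and is unipotent modulo $t$. Put $\pi=w\gamma w\in L^+\g$, and let $\bar\pi$ be its reduction. The powers of $\bar\pi$ have the same kernels and images as those of $e$. Therefore
\[
\pi^k=at\ \text{ on }V_{k,a},\qquad F_{\bar\pi}=F_e,\qquad\Pf(\pi)=\det w\cdot\Pf(\gamma)\in(1+t\sO)\Pf(\gamma).
\]

Next we find a $\pi$-stable Lagrangian. Each nonzero $V_{k,a}$ has even dimension $m_{k,a}$ over the field $E=\sK[\pi|_{V_{k,a}}]=\CC(\!(\pi)\!)$. Its form is $\Tr_{E/\sK}\circ H$ for a unique non-degenerate form $H$ that is hermitian for the involution $\pi\mapsto-\pi$. Every element of the fixed field $\CC(\!(\pi^2)\!)$ is a norm, since its units are squares and $\pi^2$ is the norm of $\sqrt{-1}\,\pi$. So $H$ has an orthonormal basis $(v_j)$. The involution is $\CC$-linear, so the vectors $v_{2j-1}+\sqrt{-1}\,v_{2j}$ span over $E$ a Lagrangian $F_{k,a}$. Put $F=\bigoplus F_{k,a}$. As $\mathrm{N}_{E/\sK}(\pi)=-at$, formula \eqref{eq:pfnorm} gives
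\[
\Pf(\pi)=\sgn F\cdot\prod_{k,a}(-at)^{m_{k,a}/2}.
\]

It remains to compute $\sgn F$. The module $\Lambda_{k,a}$ is free over $\CC[\![\pi]\!]$, and $F_{k,a}\cap\Lambda$ is a direct summand of it. The part of $F_{\bar\pi}$ in $\Lambda_{k,a}/t\Lambda_{k,a}$ is the image of $\bar\pi^{k/2}$. Hence $F_{\bar\pi}$ meets the reduction of $F$ in half its dimension, that is, in codimension $N/4$. So $\sgn F=(-1)^{N/4}\sgn F_e=\eta$.
\end{proof}

\subsection{Construction via a Limit of Lagrangians}

Let $\Lambda_0$ and $Q$ be as in \S\ref{subsec:maximal}. The operators $u_k$ and $p_{k,a}$ lie in $R$, so they act on $Q$.

\begin{lemma}\label{lem:limit}
There is a Lagrangian $W\subset Q$ such that $\delta_W(u_k)\le1$ and $\delta_W(p_{k,a})\le1$ for all $k\ge1$ and $a\in\PP^1$.
\end{lemma}

\begin{proof}
We may assume that $Q\ne0$. Use the orthonormal basis of Lemma~\ref{lem:Q}. The character of $R/J$ on the $i$-th basis vector comes from an eigenvalue $\lambda_i$, so for all $k$,
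\[
u_k|_Q=\diag\bigl(1/(\rho_k(\lambda_i)-c)\bigr).
\]
Put $\sigma_i=\sigma(\lambda_i)$. Let $a_i=\rho_{\sigma_i}(\lambda_i)\in\CC^\times$ if $\sigma_i$ is a positive integer, and let $a_i=1$ otherwise. For $s=1,2,\dots$, choose pairwise distinct complex numbers $z_i(s)$ with
\[
|z_i(s)-a_is^{\sigma_i}|\le1,
\]
and put $Z_s=\diag(z_i(s))$. Fix $k\ge1$. As $s\to\infty$, the number $s^{-k}z_i(s)$ tends to $0$, $a_i$ or $\infty$ according as $\sigma_i<k$, $\sigma_i=k$ or $\sigma_i>k$. In each case the limit is $\rho_k(\lambda_i)$. Therefore
\begin{equation}\label{eq:limit}
u_k|_Q=\lim_{s\to\infty}(s^{-k}Z_s-c)^{-1}.
\end{equation}

Lemma~\ref{lem:lagrange} gives Lagrangians $W_s$ with $\delta_{W_s}(Z_s)\le1$. The variety of Lagrangians is compact, so a subsequence converges to a Lagrangian $W$. This choice does not involve $k$. By \eqref{eq:limit} and Lemma~\ref{lem:mobius}, we have $\delta_W(u_k)\le1$ for every $k$. Finally, \eqref{eq:modJ} gives
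\[
p_{k,a}|_Q=\lim_{z\to0}z\,(u_k|_Q-\mu_a+z)^{-1},
\]
so Lemma~\ref{lem:mobius} also yields $\delta_W(p_{k,a})\le1$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\Lambda\subset\Lambda_0^\vee$ be the preimage of the Lagrangian $W$ of Lemma~\ref{lem:limit}. Then $\Lambda\in\Gr_\gamma$, and $\delta_\Lambda(u_k)=\eps_k$ for all $k\ge1$.
\end{proposition}

\begin{proof}
The lattice $\Lambda$ is self-dual because $W$ is Lagrangian. Since $JQ=0$, it is stable under $J$, and in particular under $\gamma$. For $b\in R$ we have $\delta_\Lambda(b)=\delta_W(b)$. Thus $\delta_\Lambda(u_k)\le1$. If $k$ is odd or $\eps_k=1$, Proposition~\ref{prop:lower} gives $\delta_\Lambda(u_k)=\eps_k$.

Let $k$ be even and $\eps_k=0$. For $a\ne0$, the defect $\delta_\Lambda(p_{k,a})$ is at most $1$, and it is even by Lemmas~\ref{lem:initial} and~\ref{lem:parity}. So these projections preserve $\Lambda$, and hence so does $p_{k,0}=1-\sum_{a\ne0}p_{k,a}$. Since $J$ also preserves $\Lambda$, it follows from \eqref{eq:modJ} that $\delta_\Lambda(u_k)=0$.
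\end{proof}

\end{document}
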